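# Three lifts and Zorn's lemma: a short proof of the pure-projective recollement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillespie proved that, over any ring, the homotopy category of acyclic complexes of pure-projective modules is compactly generated and forms a recollement with the pure derived category and the ordinary derived category. We give a short proof from the definitions. The main point is a formula that produces, by three lifts and without induction, a null-homotopy of any map from a complex of finitely presented modules to a pure acyclic complex. One application of Zorn's lemma then gives compact generation, and the recollement follows formally.

## 1. Introduction

### Notation and statement

Let $R$ be a ring with identity. Complexes are unbounded complexes of left $R$-modules, with differential $d$ of degree $-1$. We write $[X,Y]$ for the group of morphisms in the homotopy category $K(R)$. Subcategories are full and closed under isomorphism. A module $M$ is regarded as a complex in degree $0$, so that
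$$[\Sigma^nM,X]\cong H_n\operatorname{Hom}_R(M,X).$$
For a class $\mathcal G$ of complexes, put
$$\mathcal G^\perp=\{Y\in K(R): [\Sigma^nG,Y]=0\text{ for all }G\in\mathcal G,\ n\in\mathbb Z\}.$$

A module is *pure-projective* if it is a summand of a direct sum of finitely presented modules. A complex $A$ is *pure acyclic* if $\operatorname{Hom}_R(M,A)$ is acyclic for every finitely presented $M$. We use the following triangulated subcategories of $K(R)$:

- $\mathcal E$, the acyclic complexes, with quotient $D(R)=K(R)/\mathcal E$;
- $\mathcal A$, the pure acyclic complexes, with quotient $D_{pur}(R)=K(R)/\mathcal A$;
- $\mathcal P=K(\mathcal{PP})$, the complexes homotopy equivalent to a complex of pure-projectives;
- $\mathcal P_{ac}=K_{ac}(\mathcal{PP})=\mathcal P\cap\mathcal E$;
- $\mathcal V=\mathcal P_{ac}^{\perp}$.

In [G], $\mathcal V$ is defined by the vanishing of $\operatorname{Ext}^1_{pur}(E,-)$ for all acyclic complexes $E$ of pure-projectives. This is the same class. Indeed, a degreewise pure exact sequence ending in $E$ splits degreewise, so $\operatorname{Ext}^1_{pur}(E,Y)\cong[E,\Sigma Y]$.

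Exact functors $\mathcal T'\xrightarrow{i}\mathcal T\xrightarrow{j}\mathcal T''$ form a *recollement* if $ji=0$, there are adjunctions $i^*\dashv i\dashv i^!$ and $j_!\dashv j\dashv j_*$ with $i,j_!,j_*$ fully faithful, and the adjunction maps
$$j_!jT\to T\to ii^*T,\qquad ii^!T\to T\to j_*jT$$
extend to exact triangles for every $T\in\mathcal T$.

**Theorem** (Gillespie [G, Theorems 1.1 and 6.5]). *Let $R$ be any ring.*

1. *The canonical functors $K(\mathcal{PP})\to D_{pur}(R)$ and $K_{ac}(\mathcal{PP})\to K(R)/\mathcal V$ are triangle equivalences.*
2. *The inclusion and the canonical functor form a recollement*
$$K_{ac}(\mathcal{PP})\longrightarrow K(\mathcal{PP})\longrightarrow D(R).$$
*Under the equivalences in (1), it becomes a recollement*
$$K(R)/\mathcal V\longrightarrow D_{pur}(R)\longrightarrow D(R).$$
3. *The category $K_{ac}(\mathcal{PP})\simeq K(R)/\mathcal V$ is compactly generated.*

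The cofibrant objects in Gillespie's formulation are exactly the complexes of pure-projectives and the acyclic ones among them. So this is his full statement.

### Earlier proofs

Gillespie constructs three complete cotorsion pairs, turns them into abelian model structures, and applies a recollement theorem for such structures. Compact generation is deduced last. The class $\mathcal V$ was studied independently by Emmanouil and Kaperonis [EK].

A route without model structures is also available. Krause [K, Theorem 4.1 and Corollary 4.6] proved that $K(\mathcal{PP})\simeq D_{pur}(R)$, that this category is compactly generated, and that $D_{pur}(R)\to D(R)$ has fully faithful adjoints on both sides. The theorem follows formally from these results. Their proofs pass to a functor category and invoke Neeman's theory of complexes of flat modules [N2]. For coherent rings, the first recollement in (2) also appears in [AAHV].

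On either route, the main difficulty is the orthogonality
$$[P,A]=0\qquad(P\in\mathcal P,\ A\in\mathcal A).\tag{O}$$
It is due to Neeman [N2, Theorem 8.6] for projective and flat modules. For the pure version see [K], Šťovíček [S, §5] and Emmanouil [E]. Fu and Herzog [FH] gave a short proof of Neeman's theorem, but it takes the Benson–Goodearl periodicity theorem [BG] as input.

The most direct proof of (O) that I know is in [G, §3], following Bravo, Gillespie and Hovey [BGH, Appendix A]. It has four stages:

1. Treat bounded complexes of finitely presented modules.
2. Treat bounded above ones by an infinite descending induction, in which each step applies stage 1 to an auxiliary complex and corrects the previous step.
3. Apply Eilenberg's swindle and construct a transfinite filtration by such complexes.
4. Conclude by Eklof's lemma on transfinite extensions.

### What is new

The contribution is the proof, which makes two simplifications.

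**A formula replaces stages 1 and 2.** Lemma 1 writes down the null-homotopy in all degrees at once. It needs no boundedness, induction or limit. The statement of the lemma is known, and so is the idea of using cokernels of differentials; see [BGH], [E] and [CFH, Appendix A]. I have not found this formula in the literature. It also replaces the truncation and direct limit argument used at the corresponding point of [FH].

**Compact generation is proved first.** It follows in a few lines from (O), using only projective resolutions of single modules. One classical telescope argument then supplies all the equivalences and adjoints. This removes the three cotorsion pairs and model structures of [G], and also the second transfinite filtration, with its cardinality estimates, in [G, §5].

The other ingredients are classical. The use of Zorn's lemma in Proposition 2 condenses stages 3 and 4 in the style of Baer's criterion. Lemma 4 is Neeman's argument for Brown representability [N1]. We prove both, so no theorem on purity, periodicity, unbounded resolutions or representability is assumed. We use only the basic formalism of triangulated categories and Verdier quotients.

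## 2. Null-homotopies

**Lemma 1** (three lifts). *Let $F$ be any complex of finitely presented modules and let $A$ be pure acyclic. Then every chain map $f:F\to A$ is null-homotopic.*

*Proof.* The modules $F_n$ and $F_n/dF_{n+1}$ are finitely presented. Applying the definition of pure acyclicity to them, separately in each degree, gives this rule:

> If $g:F\to A$ is a homogeneous $R$-linear map with $dg=0$, then $g=dg'$ for a homogeneous $R$-linear map $g':F\to A$ of degree one higher. If also $gd=0$, then $g'$ can be chosen with $g'd=0$.

Apply the rule three times.

1. We have $d(df)=0$ and $(df)d=0$. Choose $u$ with $du=df$ and $ud=0$.
2. We have $d(f-u)=0$. Choose $t$ with $dt=f-u$.
3. Since $dtd=fd=du$, we have $d(u-td)=0$. Also $(u-td)d=0$. Choose $s$ with $ds=u-td$ and $sd=0$.

Then $t+s$ has degree $1$, and
$$d(t+s)+(t+s)d=(f-u)+(u-td)+td=f.\qquad\blacksquare$$

**Proposition 2.** *If $P$ is a complex of pure-projective modules and $A$ is pure acyclic, then $[P,A]=0$. In particular, $\mathcal P\cap\mathcal A=0$.*

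*Proof.* Choose modules $Q_n$ such that each $P_n\oplus Q_n$ is a direct sum of finitely presented modules, and give $Q$ the zero differential. The group $[P,A]$ is a summand of $[P\oplus Q,A]$. So we may assume that $P=\bigoplus_{i\in I}M_i$ as a graded module, with each $M_i$ finitely presented and lying in a single degree.

For $J\subseteq I$ write $P_J=\bigoplus_{i\in J}M_i$, and call $J$ *closed* if $dP_J\subseteq P_J$. Unions of closed sets are closed. Every $i\in I$ belongs to a closed set $U(i)$ that is finite in each degree. To see this, put $U_0=\{i\}$, and let $U_{k+1}$ be the set of indices at which $dP_{U_k}$ has a nonzero component. Each $U_k$ is finite, because the summands are finitely generated, and it lies $k$ degrees below $i$. Take $U(i)=\bigcup_kU_k$.

Let $f:P\to A$ be a chain map. Consider the pairs $(J,h)$ in which $J$ is closed and $h:P_J\to A$ is a null-homotopy of $f|_{P_J}$, ordered by extension. The union of a chain of such pairs is again one, so Zorn's lemma gives a maximal pair $(J,h)$.

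Suppose that $i\in I\setminus J$. Put $J'=J\cup U(i)$, and extend $h$ to $P_{J'}$ by zero on the new summands. The chain map
$$f-dh-hd:P_{J'}\longrightarrow A$$
vanishes on $P_J$. It therefore factors through $P_{J'}/P_J$, which is a complex of finitely presented modules. By Lemma 1, it equals $dh'+h'd$ for some $h':P_{J'}\to A$ vanishing on $P_J$. The pair $(J',h+h')$ contradicts maximality. Hence $J=I$, and $f$ is null-homotopic.

For the last assertion, apply this to an identity map. $\blacksquare$

## 3. Compact generators

Direct sums of complexes are coproducts in $K(R)$. A triangulated subcategory is *localizing* if it is closed under them. Both $\mathcal P$ and $\mathcal P_{ac}$ are localizing.

Let $\operatorname{Loc}(\mathcal G)$ be the smallest localizing subcategory containing $\mathcal G$. For fixed $Y$, the complexes $X$ with $[\Sigma^nX,Y]=0$ for all $n$ form a localizing subcategory. Hence
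$$\operatorname{Loc}(\mathcal G)^\perp=\mathcal G^\perp.\tag{3.1}$$

A localizing subcategory $\mathcal L$ is *compactly generated* by a set $\mathcal G\subseteq\mathcal L$ if $\mathcal L\cap\mathcal G^\perp=0$ and, for each $G\in\mathcal G$, the functor $[G,-]$ preserves direct sums of objects of $\mathcal L$.

Let $\mathcal M$ be a set of representatives of the finitely presented modules. For $M\in\mathcal M$, choose a projective resolution $Q_M\to M$, and let $E_M$ be its cone. Up to signs, $E_M$ is the augmented resolution
$$\cdots\to (Q_M)_1\to (Q_M)_0\to M\to0.$$
It is an acyclic complex of pure-projectives.

**Proposition 3.**

- (a) *$\operatorname{Loc}(R)$ is compactly generated by $\{R\}$.*
- (b) *$\mathcal P$ is compactly generated by $\mathcal M$.*
- (c) *$\mathcal P_{ac}$ is compactly generated by $\{E_M:M\in\mathcal M\}$.*

*Proof.* For finitely presented $M$, the functor $[M,-]=H_0\operatorname{Hom}_R(M,-)$ preserves all direct sums. Thus (a) follows from (3.1), since an object orthogonal to itself is zero. Part (b) follows from Proposition 2, since $\mathcal M^\perp=\mathcal A$.

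For (c), let $X$ be acyclic. Every chain map $f:\Sigma^nQ_M\to X$ is null-homotopic, by the usual comparison argument: start with $h=0$ in low degrees, and use projectivity to solve $dh_k=f_k-h_{k-1}d$ successively. The triangle $Q_M\to M\to E_M\to\Sigma Q_M$ therefore gives isomorphisms
$$[\Sigma^nE_M,X]\cong[\Sigma^nM,X],$$
natural in $X\in\mathcal E$. It follows that $[E_M,-]$ preserves direct sums in $\mathcal P_{ac}$. It also follows that an object of $\mathcal P_{ac}\cap\{E_M:M\in\mathcal M\}^\perp$ is pure acyclic, hence zero by Proposition 2. $\blacksquare$

This already proves that $K_{ac}(\mathcal{PP})$ is compactly generated. Up to homotopy equivalence, these are the generators that [G, Remark 6.6] obtains from the recollement.

## 4. The recollement

A *decomposition*, or stable t-structure, of a triangulated category $\mathcal T$ is a pair $(\mathcal X,\mathcal Y)$ of triangulated subcategories such that $\operatorname{Hom}(\mathcal X,\mathcal Y)=0$ and every $T\in\mathcal T$ lies in an exact triangle
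$$xT\to T\to yT\to\Sigma xT,\qquad xT\in\mathcal X,\quad yT\in\mathcal Y.$$
We recall two standard formal facts [M, §2], with their proofs.

**(F1)** *For a decomposition $(\mathcal X,\mathcal Y)$, the canonical functors $\mathcal X\to\mathcal T/\mathcal Y$ and $\mathcal Y\to\mathcal T/\mathcal X$ are triangle equivalences.*

The long exact Hom sequences show that $x$ is right adjoint to the inclusion of $\mathcal X$ and that $y$ is left adjoint to the inclusion of $\mathcal Y$. As adjoints of exact functors, both are exact. The functor $x$ kills $\mathcal Y$. The map $xT\to T$ is invertible for $T\in\mathcal X$, and it is invertible in $\mathcal T/\mathcal Y$ for every $T$. So $x$ induces a quasi-inverse of $\mathcal X\to\mathcal T/\mathcal Y$. The argument for $y$ is dual.

**(F2)** *If $(\mathcal X,\mathcal Y)$ and $(\mathcal Y,\mathcal Z)$ are decompositions of $\mathcal T$, then $\mathcal Y\to\mathcal T\to\mathcal T/\mathcal Y$ is a recollement.*

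By the preceding argument, the inclusion of $\mathcal Y$ has both adjoints. The quotient functor is identified with the right adjoint of $\mathcal X\hookrightarrow\mathcal T$, and also with the left adjoint of $\mathcal Z\hookrightarrow\mathcal T$. So it has fully faithful adjoints on both sides. The two required triangles are those of the two decompositions.

**Lemma 4.** *Let $\mathcal L\subseteq K(R)$ be a localizing subcategory compactly generated by $\mathcal G$. Then $\mathcal L^\perp=\mathcal G^\perp$, and $(\mathcal L,\mathcal L^\perp)$ is a decomposition of $K(R)$.*

*Proof.* We may assume that $\mathcal G$ is closed under $\Sigma^{\pm1}$. Throughout, $G$ ranges over $\mathcal G$.

Fix $X\in K(R)$. Let $\varphi_0:L_0\to X$ be the sum of all morphisms $G\to X$. Given $\varphi_k:L_k\to X$, let $W_k\to L_k$ be the sum of all morphisms $g:G\to L_k$ with $\varphi_kg=0$. Let $\iota_k:L_k\to L_{k+1}$ be the map to its cone, and choose $\varphi_{k+1}$ with $\varphi_{k+1}\iota_k=\varphi_k$. Each map $[G,L_k]\to[G,X]$ is onto, and its kernel dies in $[G,L_{k+1}]$. Hence
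$$\varinjlim_k\,[G,L_k]\cong[G,X].$$

Form the exact triangle
$$\bigoplus_kL_k\xrightarrow{\,1-\iota\,}\bigoplus_kL_k\longrightarrow L\longrightarrow\Sigma\bigoplus_kL_k .$$
The $\varphi_k$ induce a morphism $\varphi:L\to X$. The objects $L_k$ and $L$ lie in $\operatorname{Loc}(\mathcal G)\subseteq\mathcal L$. By compactness, $[G,1-\iota]$ is the endomorphism $1-\iota_*$ of $\bigoplus_k[G,L_k]$, which is injective with cokernel $\varinjlim_k[G,L_k]$. The same holds for $\Sigma^{-1}G$, so the long exact sequence identifies $[G,L]$ with this colimit. Thus $[G,\varphi]$ is bijective for all $G$, and the cone $Y$ of $\varphi$ lies in $\mathcal G^\perp$.

If $X\in\mathcal L$, then $Y\in\mathcal L\cap\mathcal G^\perp=0$, so $X\cong L$. Therefore $\mathcal L=\operatorname{Loc}(\mathcal G)$, and $\mathcal L^\perp=\mathcal G^\perp$ by (3.1). For arbitrary $X$, the triangle $L\to X\to Y\to\Sigma L$ is now the required one. $\blacksquare$

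**Proof of the Theorem.** By definition, $\{R\}^\perp=\mathcal E$, $\mathcal M^\perp=\mathcal A$ and $\mathcal P_{ac}^\perp=\mathcal V$. So Proposition 3 and Lemma 4 give three decompositions of $K(R)$:
$$(\operatorname{Loc}(R),\mathcal E),\qquad(\mathcal P,\mathcal A),\qquad(\mathcal P_{ac},\mathcal V).$$
By (F1), the canonical functors
$$\operatorname{Loc}(R)\to D(R),\qquad \mathcal P\to D_{pur}(R),\qquad\mathcal P_{ac}\to K(R)/\mathcal V$$
are triangle equivalences. This proves (1). Together with Proposition 3(c), it proves (3).

Both $\operatorname{Loc}(R)$ and $\mathcal P_{ac}$ are contained in $\mathcal P$, which is closed under cones. The first and third decompositions therefore restrict to decompositions of $\mathcal P$:
$$(\operatorname{Loc}(R),\mathcal P_{ac}),\qquad(\mathcal P_{ac},\mathcal P\cap\mathcal V).$$
By (F2), $\mathcal P_{ac}\to\mathcal P\to\mathcal P/\mathcal P_{ac}$ is a recollement. Now consider the canonical functors
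$$\operatorname{Loc}(R)\longrightarrow\mathcal P/\mathcal P_{ac}\longrightarrow D(R).$$
The first functor and the composite are equivalences by (F1), so the second is an equivalence too. This gives the first recollement in (2). Transporting it along the equivalences in (1) gives the second. $\blacksquare$

Applying (F1) to $(\mathcal P_{ac},\mathcal P\cap\mathcal V)$ also recovers the equivalence $D(R)\simeq K(\mathcal{PP})\cap\mathcal V$ of [G, Theorem 6.7].
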